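\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}

\begin{document}

\title[Dispersive estimates in a constant magnetic field]{\textit{Sharp dispersive estimates for Schr\"odinger operators in dimension three with a constant magnetic field and a nonnegative potential}}
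\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rate of dispersion for the three dimensional Schr\"odinger equation with a constant magnetic field and a nonnegative decaying potential. Without the potential, solutions spread along the field lines and decay like $t^{-1/2}$. We show that the potential can destroy this rate, and that the optimal exponent is $3/8$. The $t^{-3/8}$ bound holds at all energies, with no smallness condition and no spectral assumption at the Landau levels. No larger exponent is possible, even for small, smooth, compactly supported potentials. We also prove that the global Strichartz estimates of the free equation nevertheless hold without loss.
\end{abstract}

\maketitle

\section{Introduction}

We study the Schr\"odinger equation with a constant magnetic field and an electric potential,
\begin{equation}\label{eq:main}
i\partial_t u=Hu,\qquad H=H_0+V(x,z),\qquad H_0=L-\partial_z^2 .
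\end{equation}
Here $z\in\R$ is the coordinate along the field, $x\in\R^2$ is the transversal variable, and
$$
L=\Pi_1^2+\Pi_2^2-1,\qquad \Pi_1=-i\partial_{x_1}+\tfrac12x_2,\qquad \Pi_2=-i\partial_{x_2}-\tfrac12x_1,
$$
is the shifted Landau Hamiltonian on $\fh=L^2(\R^2)$. The field strength has been scaled to one. A classical charge in such a field moves on a helix and can escape only in the $z$ direction. Accordingly, the spectrum of $L$ consists of the Landau levels $2j$, $j=0,1,2,\dots$, and each eigenprojection $P_j$ has infinite rank. The spectrum of $H_0$ is $[0,\infty)$ and is absolutely continuous. Every Landau level is a threshold, see \cite{AHS}.

We write $L^r\fh=L^r(\R_z;L^2(\R_x^2))$. Since $e^{-itL}$ is unitary, and its kernel has modulus $(4\pi|\sin t|)^{-1}$, we have
\begin{equation}\label{eq:free}
\|e^{-itH_0}\|_{L^1\fh\to L^\infty\fh}\les|t|^{-\frac12},\qquad
\|e^{-itH_0}\|_{L^1(\R^3)\to L^\infty(\R^3)}\les|t|^{-\frac12}|\sin t|^{-1}.
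\end{equation}
The factor $|\sin t|^{-1}$ comes from periodic refocusing. Because of it, an $L^1\to L^\infty$ bound that is uniform for large times requires some smoothness of the data.

The problem we address is how much of this decay survives when a localized potential is added. Throughout the paper $V$ is measurable and
\begin{equation}\label{eq:V}
0\le V(x,z)\les\la x\ra^{-\alpha}\la z\ra^{-\beta}\qquad\text{for some }\alpha>1,\ \beta>5 .
\end{equation}
We make no assumption about embedded eigenvalues, or about resonances or eigenvalues at the thresholds. We denote by $P_{ac}$ the projection onto the absolutely continuous subspace of $H$.

\begin{theorem}\label{thm:decay}
Assume \eqref{eq:V}. Then $I-P_{ac}$ has finite rank, and
$$
\big\|e^{-itH}P_{ac}\big\|_{L^1\fh\to L^\infty\fh}\les|t|^{-\frac12}+|t|^{-\frac38}.
$$
Consequently, for every $s>1$ and all $|t|\ge1$,
$$
\big\|e^{-itH}(H+2)^{-s}P_{ac}\big\|_{L^1(\R^3)\to L^\infty(\R^3)}\les|t|^{-\frac38}.
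$$
\end{theorem}

The exponent cannot be improved in either estimate.

\begin{theorem}\label{thm:sharp}
There is an explicit nonnegative $V_0\in C_c^\infty(\R^3)$ with the following property. For almost every $\varkappa>0$, the operator $H=H_0+\varkappa V_0$ satisfies
$$
\limsup_{t\to\infty}\ t^{\frac38+\delta}\big\|e^{-itH}(H+2)^{-s}P_{ac}\big\|_{L^1(\R^3)\to L^\infty(\R^3)}=\infty
$$
for all $\delta>0$ and all $s\ge0$.
\end{theorem}

The usual derivation of Strichartz estimates from the free decay rate is therefore unavailable. The estimates themselves are still true.

\begin{theorem}\label{thm:str}
Assume \eqref{eq:V}, and let $2<r\le\infty$ and $\frac2p=\frac12-\frac1r$. Then
\begin{equation}\label{eq:str1}
\|e^{-itH}P_{ac}f\|_{L^p(\R;L^r\fh)}\les\|f\|_{L^2(\R^3)}.
\end{equation}
If $r<6$, then also
\begin{equation}\label{eq:str2}
\Big(\sum_{n\in\Z}\|e^{-itH}P_{ac}f\|^p_{L^{p/3}([n,n+1];L^r(\R^3))}\Big)^{1/p}\les\|f\|_{L^2(\R^3)}.
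\end{equation}
\end{theorem}

The exponent $3/8$ has a simple heuristic explanation. A wave packet with unit $L^1$ norm and length $t^{1/2}$ keeps its shape up to time $t$. Its height and its spread in energy are both of size $t^{-1/2}$. Tune its energy to lie about $t^{-1/2}$ above a Landau level. If the potential sends a substantial part of the flux into the channel that has just opened, this part leaves with speed $k\approx t^{-1/4}$. Its height is then $k^{-1/2}t^{-1/2}=t^{-3/8}$. At an ordinary threshold this is prevented by Wigner's law \cite{Wig}, according to which the transferred flux is $O(k)$. At a Landau level the coupling is governed by a Toeplitz operator whose eigenvalues accumulate at zero, and the law can fail at arbitrarily small $k$.

For $-\Delta+V$ the free decay rate persists under suitable hypotheses, see Journ\'e, Soffer and Sogge \cite{JSS}, Weder \cite{Wed}, and Goldberg and Schlag \cite{GS}. In one dimension this is so whether or not zero is a resonance. For decaying magnetic potentials, Strichartz estimates were obtained in \cite{EGS} and pointwise decay in \cite{BK}. These results do not cover a constant field. For partially confined operators in which the variables separate, estimates of the form \eqref{eq:str1} are due to Tzvetkov and Visciglia \cite{TV}. Those of the form \eqref{eq:str2} are due to Antonelli, Carles and Drumond Silva \cite{ACS}, following Hani and Pausader \cite{HP}. D'Ancona and Racke \cite{DR} proved Strichartz estimates, with a loss of half a derivative, on perturbed waveguides that satisfy a repulsivity condition and have at least three unbounded directions. For waveguides with one unbounded direction and thresholds of finite multiplicity, see the resolvent expansions in \cite{RT} and the local wave asymptotics in \cite{CD}.

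For \eqref{eq:main} itself, the closest work concerns the spectrum near a fixed Landau level. Melgaard \cite{Mel} expanded the resolvent at the lowest level for axisymmetric $V$ and fixed angular momentum. Fern\'andez and Raikov \cite{FR} described the singularities of the spectral shift function in terms of Toeplitz operators. Bony, Bruneau and Raikov \cite{BBR1,BBR2} showed that resonances accumulate at the Landau levels. For $V\ge0$ they also excluded eigenvalues away from the levels when $V$ is small, and proved that the eigenvalues are discrete for generic $V$ with fast decay in $z$; see the survey \cite{BBR3}. To our knowledge, no global dispersive or Strichartz estimate has been available for \eqref{eq:main} with a nonzero decaying potential. We make no claim about potentials with a negative part, or about an analogue of the second bound in \eqref{eq:free} without loss of derivatives.

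Our starting point is the symmetric resolvent identity. We separate its singular part at a Landau level as in \cite{FR,BBR1}, and describe threshold obstructions by a finite rank projection in the manner of Jensen and Nenciu \cite{JN}. As in \cite{ES,EGT}, we use the orthogonality conditions satisfied by threshold states, together with van der Corput's lemma. Because resonances accumulate at the threshold, we do not attempt to expand the perturbed resolvent in powers of the spectral parameter. We prove instead a uniform bound in a norm that depends on the energy. The other main ingredient is an inequality for the phase, which allows us to sum over all pairs of channels and all thresholds.

We write $A\les B$ if $A\le CB$ with $C$ independent of time, energy and the spatial variables, and $A\approx B$ if also $B\les A$. Inner products are linear in the first variable. We set
$$
v=V^{1/2},\qquad \sigma=\beta/2>5/2,\qquad L^{2,s}=\la z\ra^{-s}L^2(\R^3),\qquad \eps_j=\la j\ra^{-1/4},
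$$
and $\widehat h(\xi)=\int e^{-i\xi z}h(z)\,dz\in\fh$.

Section~\ref{sec:exp} contains the resolvent estimates. Theorems~\ref{thm:decay}, \ref{thm:str} and \ref{thm:sharp} are proved in Sections~\ref{sec:disp}, \ref{sec:str} and \ref{sec:sharp}, respectively. Section~\ref{sec:eig} gives the characterization of eigenfunctions that is used in Section~\ref{sec:exp}.

\section{Resolvent estimates around the Landau levels}\label{sec:exp}

For $\im\lambda\ge0$ let $k_j=\sqrt{\lambda-2j}$, taken in the closed first quadrant. Away from the Landau levels, $R_0(\lambda)=(H_0-\lambda-i0)^{-1}$ has the operator valued kernel
\begin{equation}\label{eq:R0}
R_0(\lambda)(z,z')=\sum_{j\ge0}r_{k_j}(z-z')P_j,\qquad r_k(\zeta)=\frac{i}{2k}e^{ik|\zeta|}.
\end{equation}
We split the positive energies into the sets
$$
J_q=\{\lambda>0:\ 2q-1<\lambda\le2q+1,\ \lambda\ne2q\},\qquad q=0,1,2,\dots
$$
For $\lambda\in J_q$ we always write $k=k_q$ and $\mu=|k|^2=|\lambda-2q|$. Thus $k$ is real or purely imaginary, $0<\mu\le1$, and $|k_j|^2\ge|j-q|$ for $j\neq q$.

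Bounds of the following kind are familiar, compare \cite{KR}. We include a short proof.

\begin{lemma}\label{lem:proj}
The operator $\la x\ra^{-\alpha/2}P_j$ is compact on $\fh$, and its norm is $O(\eps_j)$.
\end{lemma}

\begin{proof}
The modulus of the kernel of $P_j$ is a rapidly decreasing function of $x-x'$. Hence $\mathbf 1_{|x|<R}P_j$ is Hilbert--Schmidt, and compactness follows.

Schwartz functions are dense in $P_j\fh$. Let $u$ be one with $\|u\|=1$, so that $\|\Pi_1u\|^2+\|\Pi_2u\|^2=2j+1$. The function $a(x_1)=\int_0^{x_1}\la y\ra^{-\alpha}dy$ is bounded. Since $[\Pi_1,\Pi_2]=i$,
$$
i[L,a\Pi_1+\Pi_1a]=4\Pi_1a'\Pi_1-a'''+4a\Pi_2 .
$$
The left side has expectation zero in the state $u$. Therefore $\int\la x_1\ra^{-\alpha}|\Pi_1u|^2\les\la j\ra^{1/2}$, and the same holds for the second coordinate. We conclude from the identity
$$
(2j+1)\int\la x\ra^{-\alpha}|u|^2=\int\la x\ra^{-\alpha}\big(|\Pi_1u|^2+|\Pi_2u|^2\big)-\frac12\int|u|^2\Delta\la x\ra^{-\alpha}.\qedhere
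$$
\end{proof}

It is convenient to move eigenvalues out of the continuous spectrum. Let $\psi_1,\dots,\psi_N$ be orthonormal eigenfunctions of $H$ with eigenvalues $E_n\ge0$, where $N=0$ is allowed. They belong to $L^{2,\sigma}$ by Lemma~\ref{lem:eigdecay}. On $\cK=L^2(\R^3)\oplus\C^N$ define
$$
U=I\oplus(-I),\qquad w(\varphi,c)=v\varphi+\sum_{n=1}^N(E_n+1)^{1/2}c_n\psi_n .
$$
Then $w:\cK\to L^{2,\sigma}$ is bounded. The operator $\widetilde H=H_0+wUw^*$ equals $-1$ on the span of the $\psi_n$ and equals $H$ on the orthogonal complement. We say that these eigenfunctions have been \emph{removed}. The resolvent of $\widetilde H$ is given by the symmetric resolvent identity
\begin{equation}\label{eq:sym}
\widetilde R(\lambda)=R_0(\lambda)-R_0(\lambda)wM(\lambda)^{-1}w^*R_0(\lambda),\qquad M(\lambda)=U+w^*R_0(\lambda)w .
\end{equation}
For fixed $q$, and for $2j<\lambda$, we define operators from $\cK$ to $\fh$ by
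$$
T\varphi=P_q\int w\varphi\,dz,\qquad T_1\varphi=P_q\int z\,w\varphi\,dz,\qquad \Gamma_j^\pm(\lambda)\varphi=P_j\widehat{w\varphi}(\pm k_j).
$$

\begin{lemma}\label{lem:exp}
The operator $M(\lambda)-I$ is compact, and it is norm continuous in $\{\im\lambda\ge0\}$ away from the Landau levels. For $\lambda\in J_q$,
\begin{equation}\label{eq:Mexp}
M(\lambda)=A(k)+\frac{i}{2k}T^*T,\qquad A(k)=A_0-ikA_1+o(|k|)\quad\text{as }k\to0,
\end{equation}
with $\|A'(k)\|\les1$ uniformly in $q$. The operator $A_0-I$ is compact, and $\la A_1\varphi,\varphi\ra=-\frac12\|T_1\varphi\|^2$ whenever $T\varphi=0$. Finally,
\begin{equation}\label{eq:Im}
\im\la M(\lambda)\varphi,\varphi\ra=\sum_{2j<\lambda}\sum_\pm\frac1{4k_j}\|\Gamma_j^\pm(\lambda)\varphi\|^2,
\end{equation}
and $\im\la A_0\varphi,\varphi\ra$ equals the right side evaluated at $\lambda=2q$.
\end{lemma}

\begin{proof}
If $|K(z,z')|\les\la z\ra^{s}\la z'\ra^{s}$ with $s<\sigma-\frac12$, then $\la z\ra^{-\sigma}K\la z'\ra^{-\sigma}$ is Hilbert--Schmidt on $L^2(\R)$. Hence $w^*P_jKw$ is compact by Lemma~\ref{lem:proj}. For fixed $\lambda$, the terms with $j>j_0$ in \eqref{eq:R0} add up to an operator of norm $O(1/j_0)$ on $L^2(\R^3)$. This gives the compactness statements. The continuity follows from
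\begin{equation}\label{eq:dr}
|\partial_\lambda r_{k_j}(\zeta)|\les|\zeta||k_j|^{-2}+|k_j|^{-3}
\end{equation}
and the orthogonality of the $P_j$. For the same reason, the sum of the terms with $j\ne q$ has a uniformly bounded $\lambda$ derivative on $[2q-1,2q+1]$. For the remaining term and small $\epsilon>0$ we have
$$
r_k(\zeta)-\frac i{2k}=-\frac{|\zeta|}2-\frac{ik\zeta^2}4+O(|k|^{1+\epsilon}|\zeta|^{2+\epsilon}),\qquad
\Big|\partial_k\Big(r_k(\zeta)-\frac i{2k}\Big)\Big|\les\zeta^2 .
$$
This proves \eqref{eq:Mexp}. The operator $A_0$ is given by the formula for $M(2q)$ with the convention
\begin{equation}\label{eq:r0}
r_0(\zeta)=-|\zeta|/2,
\end{equation}
and $A_1=w^*P_qKw$ with $K=(z-z')^2/4$. Expanding the square gives the claim about $A_1$. The last assertions hold because $\im r_k(\zeta)=\cos(k\zeta)/2k$ for $k>0$, while $r_k$ is real for $k\in i[0,\infty)$.
\end{proof}

\begin{defin}\label{def:S}
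Let $S=S_q$ be the orthogonal projection onto $\{\varphi\in\ker T:\ A_0\varphi\perp\ker T\}$. We call the level $2q$ regular if $S=0$. For $\lambda\in J_q$ put
$$
\|\varphi\|_\lambda^2=|k|\,\|S\varphi\|^2+\|(I-S)\varphi\|^2+|k|^{-1}\|T\varphi\|^2,\qquad
\|h\|_\lambda^*=\sup_{\|\varphi\|_\lambda\le1}|\la h,\varphi\ra| .
$$
\end{defin}

Since $A_0-I$ is compact, $S$ has finite rank. If $\varphi=S\varphi$, then $\la A_0\varphi,\varphi\ra=0$. The last part of Lemma~\ref{lem:exp} then gives
\begin{equation}\label{eq:orth}
\Gamma_j^\pm(2q)S=0\quad(j<q),\qquad A_0S=A_0^*S .
\end{equation}
Directly from the definition,
\begin{equation}\label{eq:norms}
|k|^{1/2}\|\varphi\|\le\|\varphi\|_\lambda,\qquad \|h\|_\lambda^*\le|k|^{-1/2}\|h\|,\qquad \|T^*c\|_\lambda^*\le|k|^{1/2}\|c\|,
\end{equation}
and $\|h\|^*_\lambda\le\|h\|$ at a regular level. The operators $\sum_{j<q}\Gamma_j^\pm$ and their $\lambda$ derivatives are uniformly bounded. By \eqref{eq:orth} these operators are $O(\mu)$ on the range of $S$, so
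\begin{equation}\label{eq:Gamma}
\sum_{j<q}\big(\|\Gamma_j^\pm\varphi\|^2+\mu^2\|\partial_\lambda\Gamma_j^\pm\varphi\|^2\big)\les\|\varphi\|_\lambda^2 .
\end{equation}

The next lemma covers regular levels and threshold resonances together. It is here that the sign of $V$ matters, through the compactness of $A_0-I$.

\begin{lemma}\label{lem:threshold}
If $2q$ is not an eigenvalue of $\widetilde H$, then
\begin{equation}\label{eq:coercive}
\|\varphi\|_\lambda\les\|M(\lambda)\varphi\|_\lambda^*
\end{equation}
for all $\varphi\in\cK$ and all $\lambda\in J_q$ sufficiently close to $2q$.
\end{lemma}

\begin{proof}
Otherwise there are sequences, whose index we suppress, with $k\to0$, $\|\varphi\|_\lambda=1$ and $\|M\varphi\|_\lambda^*\to0$. Write $\varphi'=S\varphi$ and $\varphi''=\varphi-\varphi'$. Along a subsequence, $|k|^{1/2}\varphi'\to\varphi_0$ in norm and $\varphi''\rightharpoonup\varphi_1$ weakly.

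We first show that $\varphi_1=0$. Since $T\varphi''=T\varphi=O(|k|^{1/2})$, we have $T\varphi_1=0$. Fix $\eta\in\ker T$. Then $\|\eta\|_\lambda\le\|\eta\|$, so $\la A(k)\varphi,\eta\ra=\la M\varphi,\eta\ra\to0$. Moreover,
$$
\la A(k)\varphi',\eta\ra=\la(A(k)-A_0)\varphi',\eta\ra=O(|k|^{1/2}).
$$
Thus $\la A_0\varphi_1,\eta\ra=0$, which shows that $\varphi_1=S\varphi_1$. But $S\varphi''=0$, so $\varphi_1=0$. By compactness, $\la A(k)\varphi'',\varphi''\ra=\|\varphi''\|^2+o(1)$.

Put $\gamma=\la A_0\varphi',\varphi''\ra$. By \eqref{eq:orth}, $\la A_0\varphi'',\varphi'\ra=\bar\gamma$. Both $\|\varphi'\|_\lambda$ and $\|\varphi''\|_\lambda$ are at most one. Pairing $M\varphi$ with $\varphi''$ and with $\varphi'$, and using Lemma~\ref{lem:exp}, we find
$$
\|\varphi''\|^2+\frac i{2k}\|T\varphi\|^2+\gamma=o(1),\qquad \bar\gamma+\frac{ik}2\|T_1\varphi'\|^2=o(1).
$$
Eliminating $\gamma$ gives
$$
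\|\varphi''\|^2+\frac{i\bar k}{2|k|}\Big(|k|^{-1}\|T\varphi\|^2+|k|\,\|T_1\varphi'\|^2\Big)=o(1).
$$
The number $i\bar k/|k|$ equals $i$ above the threshold and $1$ below it. Hence all three nonnegative terms tend to zero. It follows that $\|\varphi_0\|=1$ and $T\varphi_0=T_1\varphi_0=0$.

Finally, for any fixed $\eta\in\cK$ we have $|k|^{1/2}\|\eta\|_\lambda\les1$. Therefore
$$
o(1)=|k|^{1/2}\la M\varphi,\eta\ra=\la A_0\varphi_0,\eta\ra+O\big(|k|^{-1/2}\|T\varphi\|\big)+o(1),
$$
and so $A_0\varphi_0=0$. By Lemma~\ref{lem:eig}, $2q$ is an eigenvalue of $\widetilde H$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:high}
Let $N=0$, $q\ge2$ and $\lambda\in J_q$. Then $\|T\|^2\les q^{-1/2}$ and $\|A(k)-I\|\les q^{-1/2}\log q$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:proj} gives the bound for $T$. Since $|r_k(\zeta)-i/2k|\le|\zeta|/2$, it also shows that the channel $j=q$ contributes $O(q^{-1/2})$ to $A(k)-I$. By orthogonality, the channels with $|j-q|\ge q/2$ together have a kernel of norm $O(q^{-1/2})$.

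For $0<|j-q|<q/2$ we replace $\lambda$ by $\lambda+i$ in $r_{k_j}$. By \eqref{eq:dr}, this changes $r_{k_j}(\zeta)$ by $O(\la\zeta\ra/|j-q|)$. By Lemma~\ref{lem:proj}, the total error is $O(q^{-1/2}\log q)$. Up to bounded factors on each side, what remains is the Fourier multiplier in $z$ with symbol
$$
\sum_{0<|j-q|<q/2}\frac{\la x\ra^{-\alpha/2}P_j\la x\ra^{-\alpha/2}}{\xi^2+2j-\lambda-i}.
$$
Its norm on $\fh$ is $O(q^{-1/2}\log q)$ uniformly in $\xi$, again by Lemma~\ref{lem:proj}.
\end{proof}

Fix $q_0\ge2$ so that $\|A(k)-I\|\le\frac12$ when $N=0$ and $q>q_0$. These levels are then regular.

\begin{prop}\label{prop:M}
The eigenfunctions of $H$ span a finite dimensional space, and $H$ has no singular continuous spectrum. On $J_q$ define $M$ with all eigenfunctions removed if $q\le q_0$, and with none removed if $q>q_0$. Then $M(\lambda)$ is invertible, and uniformly in $q$ and $\lambda\in J_q$,
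\begin{equation}\label{eq:Minv}
\|M^{-1}h\|_\lambda+\mu\|(\partial_\lambda M^{-1})h\|_\lambda\les\|h\|_\lambda^* .
\end{equation}
For $q>q_0$ we also have
\begin{equation}\label{eq:gain}
\|M^{-1}-I\|\les q^{-2/5}\mu^{-9/20}.
\end{equation}
\end{prop}

\begin{proof}
Let $q>q_0$. Since $i/k$ is positive or purely imaginary,
$$
|\la M\varphi,\varphi\ra|\ge\Big|\|\varphi\|^2+\frac i{2k}\|T\varphi\|^2\Big|-\frac12\|\varphi\|^2\gtrsim\|\varphi\|_\lambda^2 .
$$
So \eqref{eq:coercive} holds uniformly on these $J_q$. As $A_0$ is also injective, Lemma~\ref{lem:eig} shows that $H$ has no eigenvalue above $2q_0+1$.

Now let $E\in[0,2q_0+1]$. The eigenspace of $H$ at $E$ is finite dimensional by Lemma~\ref{lem:eigdecay}, and we remove it. The resulting $M(\lambda)$ is injective for all positive $\lambda\ne E$ near $E$. This follows from Lemma~\ref{lem:threshold} if $E$ is a Landau level. Otherwise it follows from Lemma~\ref{lem:eig}, the Fredholm alternative and continuity. By Lemma~\ref{lem:eig}, the eigenvalues of $H$ cannot accumulate at $E$. Hence there are finitely many.

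Remove all of them. For $q\le q_0$, \eqref{eq:coercive} then holds near $2q$ by Lemma~\ref{lem:threshold}. It holds on the rest of $J_q$ by Lemma~\ref{lem:eig} and continuity. Since $M-I$ is compact, we obtain invertibility and the bound for the first term of \eqref{eq:Minv}. For the second term, note that
$$
2k^2\partial_\lambda M=kA'(k)-\frac i{2k}T^*T .
$$
By \eqref{eq:norms}, $\mu\|(\partial_\lambda M)\varphi\|_\lambda^*\les\|\varphi\|_\lambda$, and we use $\partial_\lambda M^{-1}=-M^{-1}(\partial_\lambda M)M^{-1}$.

For $q>q_0$ we have $\|M^{-1}\|\les1$. Lemma~\ref{lem:high} then gives
$\|M^{-1}-I\|\les\min(1,(q\mu)^{-1/2}\log q)$, which implies \eqref{eq:gain}. Finally, by \eqref{eq:sym}, $\la\widetilde R(\lambda)f,f\ra$ has continuous boundary values between the Landau levels for $f\in L^1\fh\cap L^2\fh$. This excludes singular continuous spectrum.
\end{proof}

In Sections~\ref{sec:disp} and \ref{sec:str}, the operators $w$, $M$ and $\widetilde R$ are chosen on each $J_q$ as in Proposition~\ref{prop:M}. With this convention, Stone's formula reads
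\begin{equation}\label{eq:Stone}
e^{-itH}\mathbf 1_\Sigma(H)P_{ac}=\frac1{2\pi i}\int_\Sigma e^{-it\lambda}\big[\widetilde R(\lambda)-\widetilde R(\lambda)^*\big]\,d\lambda
\end{equation}
for bounded Borel sets $\Sigma\subset(0,\infty)$, in the sense of forms on $L^1\fh\cap L^2\fh$.

\section{Dispersive estimates}\label{sec:disp}

In this section we prove Theorem~\ref{thm:decay}. For $f\in\fh$ put
$$
F_j(\lambda,z)f=w^*\big[r_{k_j}(\cdot-z)P_jf\big],\qquad F=\sum_jF_j .
$$
We define $F_j^\sharp$ and $F^\sharp$ in the same way, with $\overline{r_{k_j}}$ in place of $r_{k_j}$. The kernel $G(\lambda;z,z')$ of $R_0wM^{-1}w^*R_0$ satisfies
\begin{equation}\label{eq:G}
\la G(\lambda;z,z')f,g\ra=\la M(\lambda)^{-1}F(\lambda,z')f,F^\sharp(\lambda,z)g\ra .
\end{equation}

\begin{prop}\label{prop:G}
For $|t|\ge q_0+1$ and unit vectors $f,g\in\fh$,
$$
\sup_{\Lambda>0}\ \sup_{z,z'\in\R}\Big|\int_0^\Lambda e^{-it\lambda}\la G(\lambda;z,z')f,g\ra\,d\lambda\Big|\les|t|^{-\frac38}.
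$$
\end{prop}

We put $q_1=\lfloor|t|\rfloor$ and treat separately the ranges $q\le q_0$, $q_0<q\le q_1$ and $q>q_1$. We write $f_j=\|P_jf\|$ and $g_j=\|P_jg\|$. All the bounds below remain valid on subintervals, so we suppress the cut-off $\Lambda$.

\subsection{The amplitudes and the phase}

We write $h=O_1(B)$ in a given norm if $h$ and $\mu\partial_\lambda h$ both have norm $\les B$. Let $\widetilde F_j=e^{-i|z|\re k_j}F_j$.

\begin{lemma}\label{lem:amp}
The following hold uniformly in $z$ and $\lambda\in J_q$. Their analogues for $F^\sharp$ hold with the phases conjugated.
\begin{enumerate}
\item[(i)] For every $q$, $\widetilde F_qf=O_1(\mu^{-1/4}f_q)$ in $\|\cdot\|_\lambda^*$.
\item[(ii)] If $q>q_0$, then $\widetilde F_jf=O_1(\eps_j|k_j|^{-1}f_j)$ in $\cK$ for all $j$. If also $q\le q_1$, then $\sum_{j\ge2q_1}F_j=O_1(q_1^{-3/4})$ in operator norm.
\item[(iii)] If $q\le q_0$ and $\pm z\ge0$, then
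$$
\sum_{j\ne q}F_j=\sum_{j<q}e^{ik_j|z|}\frac i{2k_j}(\Gamma_j^\mp)^*+F_{\rm near},\qquad \|F_{\rm near}\|+\|\partial_\lambda F_{\rm near}\|\les1,
$$
where the last bound holds on all of $\overline{J_q}$. In $\|\cdot\|_\lambda^*$ we have $(\Gamma_j^\mp)^*f=O_1(\|f\|)$ and $F_{\rm near}f=O_1(\mu^{-1/4}\|f\|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), write
$$
r_k(\zeta-z)=r_k(z)-\frac12\int_{|z|}^{|\zeta-z|}e^{iky}\,dy .
$$
After multiplication by $e^{-i|z|\re k}$, the first term is $O_1(|k|^{-1})$ and the second is $O_1(\la\zeta\ra^2)$. For real $k$ this uses $\big||\zeta-z|-|z|\big|\le|\zeta|$, and for imaginary $k$ it uses the boundedness of $ye^{-y}$ on $y\geq0$. The first term produces a multiple of $T^*P_qf$. Now apply \eqref{eq:norms}.

Since $\mu\le\min(1,|k_j|^2)$, the same observations show that $e^{-i|z|\re k_j}r_{k_j}(\zeta-z)=O_1(\la\zeta\ra|k_j|^{-1})$. With Lemma~\ref{lem:proj} this gives the first part of (ii). The second part follows from orthogonality, because $r_{k_j}=O_1(|k_j|^{-3/2})$ in $L^2(\R)$ when $k_j$ is imaginary.

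For (iii) and $j<q$, the difference $r_{k_j}(\zeta-z)-\frac i{2k_j}e^{ik_j(|z|\mp\zeta)}$ vanishes unless $|\zeta|>|z|$. Hence it and its $\lambda$ derivative are $O(\la\zeta\ra)$. The kernels with $j>q$ are uniformly bounded together with their $\lambda$ derivatives. These terms make up $F_{\rm near}$. The remaining claims follow from \eqref{eq:Gamma} and \eqref{eq:norms}.
\end{proof}

The phases that occur have the form
\begin{equation}\label{eq:Phi}
\Phi(\lambda)=-t\lambda+a\re k_j+b\re k_{j'},\qquad a,b\ge0 .
\end{equation}
Let $X\le Y$ be the numbers $|\lambda-2j|$ and $|\lambda-2j'|$ in increasing order, and put
$$
n=j-j',\qquad d_n=\dist\Big(2|n|,\Big\{0,\frac{a^2}{4t^2},\frac{b^2}{4t^2}\Big\}\Big).
$$
A \emph{block} is a component of $\{2^l<X<2^{l+1},\ \lambda\ne j+j'\}$ with $l\in\Z$. There are at most four for each $l$. A block is \emph{bad} if $d_n<1$ and $l<0$, and \emph{good} otherwise. For fixed $a,b,t$, bad blocks occur for at most five values of $n$. On a good block, $d_n+X\gtrsim\la d_n\ra$ and $Y\ge1$.

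A \emph{cell} is a component of $\{\lambda\in J_q:2^{-m-1}<\mu<2^{-m}\}$ with $m\ge0$. Each cell lies in a single block, and we call it good or bad accordingly. On a block, $X$ and $Y$ are constant up to a factor of two, and in estimates we evaluate them at any point of it.

For an interval $I$ let $\omega(I)$ be the supremum of $|\int_{I'}e^{i\Phi}d\lambda|$ over subintervals $I'\subset I$. Integration by parts gives
$$
\Big|\int_Ie^{i\Phi}\psi\,d\lambda\Big|\le\omega(I)\Big(\sup_I|\psi|+\int_I|\psi'|\Big).
$$
In particular, an amplitude that is $O_1(B)$ on a cell $I$ contributes $O(B\,\omega(I))$. If $\Phi'$ is monotone on $I$, van der Corput's lemma \cite[Chapter VIII]{St} states that
$$
\omega(I)\les\min\big(|I|,\ (\inf_I|\Phi'|)^{-1},\ (\inf_I|\Phi''|)^{-1/2}\big).
$$

\begin{lemma}\label{lem:phase}
The following hold uniformly in $a,b,j,j'$.
\begin{enumerate}
\item[(i)] If $I$ is contained in a block, then $\omega(I)\les\min\big(|I|,(Y/|t|)^{1/2}\big)$.
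\item[(ii)] Summing over all good blocks $B$, we have $\sum_B(XY)^{-1/2}\omega(B)\les(|t|\la d_n\ra)^{-1/2}$.
\item[(iii)] Let $j,j'\le2q_1$. Summing over all good cells $I\subset(0,2q_1+1)$, we have
$$
\sum_I(XY)^{-1/2}\omega(I)\les(|t|\la d_n\ra)^{-1/2}\log^3|t|+|t|^{-2}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
On a block,
$$
\Phi'=-t+s_X+s_Y,\qquad -\Phi''=\frac{s_X}{2X}+\frac{s_Y}{2Y},\qquad s_X=\frac{|t|K'}{\sqrt X},\quad s_Y=\frac{|t|K}{\sqrt Y},
$$
where $K,K'\in\{0,a/2|t|,b/2|t|\}$. The value zero is taken when the corresponding wave number is imaginary. Thus $\Phi'$ is monotone, and
$$
Y|\Phi'|+2XY|\Phi''|\ge Y|t-s_Y|+Xs_Y\ge|t|X .
$$
Since $|Y-2|n||\le X$, we also have
\begin{equation}\label{eq:tau}
Y|t-s_Y|\ge|t|\sqrt Y\,|\sqrt Y-K|\ge\tfrac13|t|\min(Y,|Y-K^2|)\ge\tfrac13|t|(d_n-X).
\end{equation}
The middle inequality is checked separately for $K\le2\sqrt Y$ and $K>2\sqrt Y$. Combining the two estimates, we obtain
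$$
|\Phi'|+X|\Phi''|\gtrsim X\rho,\qquad \rho:=\frac{|t|(d_n+X)}{XY}\ge\frac{|t|}Y .
$$
The size of $\Phi''$ is constant on a block up to a fixed factor. Therefore
\begin{equation}\label{eq:alt}
\text{either }|\Phi''|\gtrsim\rho\text{ on the whole block, or }|\Phi'|\gtrsim X\rho\text{ on the whole block.}
\end{equation}
Since $\min(X,(X\rho)^{-1})\le\rho^{-1/2}$, in both cases
\begin{equation}\label{eq:block}
\omega(B)\les\rho^{-1/2},\qquad\text{that is,}\qquad (XY)^{-1/2}\omega(B)\les\big(|t|(d_n+X)\big)^{-1/2}.
\end{equation}
This proves (i).

For (ii), the good blocks with $2^{l+1}>d_n/2$ give a geometric series by \eqref{eq:block}. If other good blocks exist, then $d_n\ge1$. They lie in the four one-sided neighborhoods of $2j$ and $2j'$ where $X\le d_n/2$. On each of these neighborhoods $K$ and $K'$ are fixed, $Y\approx|n|$, and $|Y-K^2|\approx|2|n|-K^2|$. Now
$$
|t-s_Y|=\frac{t\,|Y-K^2|}{\sqrt Y(\sqrt Y+K)}\quad(t>0),\qquad |t-s_Y|=|t|\Big(1+\frac K{\sqrt Y}\Big)\quad(t<0).
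$$
So $|t-s_Y|$ is comparable to a constant $\tau$ on the neighborhood, and $Y\tau\gtrsim|t|d_n$ by \eqref{eq:tau}. There are $O(1)$ blocks on which $s_X\approx\tau$, and for these we use \eqref{eq:block}. On the others $|\Phi'|\gtrsim\tau$, and they contribute
$$
\les\sum_{X\text{ dyadic}}(XY)^{-1/2}\min(X,\tau^{-1})\les(Y\tau)^{-1/2}\les(|t|d_n)^{-1/2}.
$$

For (iii), the cells with $2^{-m}<|t|^{-6}$ contribute $\les|t|\int_0^{|t|^{-6}}\mu^{-1/2}d\mu\les|t|^{-2}$. The remaining cells involve $O(\log|t|)$ values of $m$ and $O(\log|t|)$ blocks. Fix $m$ and a block. Since $Y\les|t|$, we have $\rho\gtrsim1$. It suffices to show that the corresponding cells satisfy $\sum\omega(I)\les\rho^{-1/2}\log|t|$. If $X<1$ there is at most one such cell, and \eqref{eq:block} applies. If $X>1$ there are $O(X)$ of them, at most one between any two consecutive integers. In the first case of \eqref{eq:alt}, we order them by their distance from the point where $|\Phi'|$ is smallest, and get
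$$
\sum\omega(I)\les\rho^{-1/2}+\sum_{1\le\nu\les X}(\nu\rho)^{-1}\les\rho^{-1/2}\log|t|.
$$
In the second case the sum is $\les X(X\rho)^{-1}\les\rho^{-1/2}$.
\end{proof}

We will use two elementary bounds for sums over dyadic $\mu\le1$,
\begin{equation}\label{eq:sums}
\sum_\mu\mu^{-\frac14}\min\big(\mu,|t|^{-\frac12}\big)\les|t|^{-\frac38},\qquad
\sum_\mu\mu^{-\frac12}\min\big(\mu,(\mu/|t|)^{\frac12}\big)\les|t|^{-\frac12}\log|t|.
\end{equation}
The first is the source of the exponent in Theorem~\ref{thm:decay}. To sum over the channels we use
\begin{equation}\label{eq:schur}
\sum_{j,j'}\eps_j\eps_{j'}\la d_{j-j'}\ra^{-1/2}g_jf_{j'}\les\|f\|\|g\|,
\end{equation}
which holds uniformly in $a,b,t$. Indeed, $(\eps_j)\in\ell^{4,\infty}$, and $(\la d_n\ra^{-1/2})$ is uniformly bounded in $\ell^{2,\infty}$. Then \eqref{eq:schur} follows from the H\"older and Young inequalities in Lorentz spaces \cite{ON}, in the form
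$$
\ell^{4,\infty}\cdot\ell^2\subset\ell^{4/3,2},\qquad \ell^{2,\infty}*\ell^{4/3,2}\subset\ell^{4,2}=(\ell^{4/3,2})^*.
$$

\subsection{Bounded energies}\label{sub:low}

Let $q\le q_0$. We insert Lemma~\ref{lem:amp} (i) and (iii) into \eqref{eq:G} and use \eqref{eq:Minv}. This gives finitely many integrals over $J_q$, with phases \eqref{eq:Phi} in which $j,j'\le q$. A factor $F_{\rm near}$ is counted as belonging to channel $q$, with $a$ or $b$ equal to zero.

If $j=j'=q$, the amplitude is $O_1(\mu^{-1/2})$ and $Y=\mu$. In all other cases the amplitude is $O_1(\mu^{-1/4})$ and $Y\les1$. We sum over the cells using Lemma~\ref{lem:phase} (i) and \eqref{eq:sums}. The result is $O(|t|^{-3/8})$.

\subsection{Intermediate energies}\label{sub:mid}

Let $q_0<q\le q_1$. We merge all channels $j\ge2q_1$ into a single channel with index $2q_1$. It carries no phase, and by Lemma~\ref{lem:amp} (ii) it obeys the same bound as the others. The pair $(j,j')$ in \eqref{eq:G} then has phase \eqref{eq:Phi} with $a=|z|$ and $b=|z'|$. Its amplitude is
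$$
O_1\big(\eps_j\eps_{j'}(XY)^{-1/2}g_jf_{j'}\big).
$$
By Lemma~\ref{lem:phase} (iii) and \eqref{eq:schur}, the good cells of all pairs contribute
$$
\les|t|^{-1/2}\log^3|t|+|t|^{-2}\sum_{j\le2q_1}\eps_j^2\les|t|^{-3/8}.
$$

On a bad cell $X=\mu$, and at least one of $j,j'$ equals $q$. For that channel we use Lemma~\ref{lem:amp} (i) instead. If $j=j'$, the amplitude is $O_1(\mu^{-1/2}g_jf_j)$, and the second sum in \eqref{eq:sums} applies. If $j\ne j'$, the amplitude is $O_1(\mu^{-1/4}Y^{-1/2}g_jf_{j'})$ with $Y\ge1$. Lemma~\ref{lem:phase} (i) gives $Y^{-1/2}\omega(I)\les\min(\mu,|t|^{-1/2})$, so the first sum applies. Thus the bad cells of a pair contribute $O(|t|^{-3/8}g_jf_{j'})$. At most five values of $j-j'$ occur, and the total is $O(|t|^{-3/8})$ by Cauchy--Schwarz.

\subsection{High energies and the first Born term}\label{sub:high}

Let $q>q_1$. By Lemma~\ref{lem:amp} (i) and (ii), the term $j=j'=q$ in \eqref{eq:G} is bounded by $C\min(\mu^{-1/2},q^{-1/2}\mu^{-1})f_qg_q$. Its total contribution is
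$$
\les\sum_{q>q_1}q^{-1/2}(\log q)f_qg_q\les|t|^{-1/2}\log|t|.
$$
In the other terms we write $M^{-1}=I+(M^{-1}-I)$. Let $m_q(f)^2=\sum_j\la j-q\ra^{-1}f_j^2$. By orthogonality,
$$
\|(F-F_q)f\|\les m_q(f),\qquad \|F_qf\|\les\mu^{-1/2}m_q(f).
$$
At most one factor belongs to channel $q$. By \eqref{eq:gain}, the terms containing $M^{-1}-I$ contribute
$$
\les\sum_{q>q_1}q^{-2/5}m_q(f)m_q(g)\int_0^1\mu^{-19/20}d\mu\les\sup_j\sum_{q>q_1}\frac{q^{-2/5}}{\la j-q\ra}\les|t|^{-2/5}\log|t|.
$$

It remains to estimate the first Born term,
$$
\int_\R\sum_{j,j'}\la V(\cdot,\zeta)P_{j'}f,P_jg\ra\int e^{-it\lambda}r_{k_j}(z-\zeta)r_{k_{j'}}(\zeta-z')\,d\lambda\,d\zeta .
$$
The inner integral is over $\lambda>2q_1+1$, with $J_j$ omitted when $j=j'$. By Lemma~\ref{lem:proj}, the inner product is $O(\la\zeta\ra^{-\beta}\eps_j\eps_{j'}g_jf_{j'})$. Fix $\zeta$, and take $a=|z-\zeta|$ and $b=|\zeta-z'|$ in \eqref{eq:Phi}. On a block, the amplitude of the inner integral is a constant times a product of monotone functions. Its supremum and its variation are $O((XY)^{-1/2})$. By Lemma~\ref{lem:phase} (ii) and \eqref{eq:schur}, the good blocks contribute $O(|t|^{-1/2}\la\zeta\ra^{-\beta})$.

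On a bad block in the region of integration, $j\ne j'$ and one of the two indices exceeds $q_1$. Hence $Y\ge1$ and $\eps_j\eps_{j'}\les|t|^{-1/4}$. By Lemma~\ref{lem:phase} (i),
$$
\sum_{B\text{ bad}}(XY)^{-1/2}\omega(B)\les\sum_{X\le1\text{ dyadic}}X^{-1/2}\min(X,|t|^{-1/2})\les|t|^{-1/4}.
$$
Again at most five values of $j-j'$ occur, so these blocks also contribute $O(|t|^{-1/2}\la\zeta\ra^{-\beta})$. Integrating in $\zeta$, we see that the Born term is $O(|t|^{-1/2})$. Together with Subsections~\ref{sub:low} and \ref{sub:mid}, this proves Proposition~\ref{prop:G}.

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
By Proposition~\ref{prop:M}, $I-P_{ac}$ has finite rank. For $|t|\ge q_0+1$ we insert \eqref{eq:sym} into \eqref{eq:Stone}, with $\Sigma=(0,\Lambda)$. Proposition~\ref{prop:G} bounds the contribution of $G$. Applied to $-t$, it also bounds the contribution of the adjoint. As $\Lambda\to\infty$ the free term converges strongly to $e^{-itH_0}$, and we use \eqref{eq:free}.

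For $|t|\le q_0+1$ we use the Duhamel series. Multiplication by $V$ maps $L^\infty\fh$ to $L^1\fh$. By \eqref{eq:free}, the $n$th term of the series has norm at most $C^{n+1}|t|^{(n-1)/2}/\Gamma(\frac{n+1}2)$ from $L^1\fh$ to $L^\infty\fh$. The sum is $O(|t|^{-1/2})$. The eigenfunctions lie in $H^1(\R;\fh)\subset L^\infty\fh$, so their contribution is bounded. This proves the first estimate.

Since $V\ge0$, the diamagnetic inequality \cite{AHS} gives $|e^{-\tau(H+1)}f|\le e^{\tau\Delta}|f|$ for $\tau>0$. Hence the kernel of $(H+2)^{-s/2}$ is dominated by that of $(1-\Delta)^{-s/2}$. We may assume $1<s<2$. The latter kernel then has $L^2_x$ norm $O(|z|^{s-2}e^{-|z|/2})$, which is integrable in $z$. Thus $(H+2)^{-s/2}$ maps $L^1(\R^3)$ to $L^1\fh$ and $L^\infty\fh$ to $L^\infty(\R^3)$. The second estimate follows.
\end{proof}

\section{Strichartz estimates}\label{sec:str}

Let $\cX$ be either $L^4(\R;L^\infty\fh)$ or the space whose norm appears on the left of \eqref{eq:str2}. Both norms are invariant under translation in $z$ and under multiplication by $\sgn z$. We first estimate the wave emitted by a source in the plane $z=0$, using the $TT^*$ argument of \cite{ACS}.

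\begin{lemma}\label{lem:source}
For compactly supported $c\in L^2(\R;\fh)$,
$$
\Big\|\int e^{-it\lambda}\sum_je^{ik_j|z|}P_jc(\lambda)\,d\lambda\Big\|_\cX^2\les\sum_j\int|k_j|\,\|P_jc(\lambda)\|^2d\lambda .
$$
If $P_jc(\lambda)=0$ for $\lambda<2j$, one may replace $|z|$ by $\pm z$.
\end{lemma}

\begin{proof}
Substitute $\lambda=2j\pm\xi^2$ and put $c_\pm(\xi)=2\xi\sum_jP_jc(2j\pm\xi^2)$. The right side equals $\frac12(\|c_+\|_2^2+\|c_-\|_2^2)$. The function on the left is $Z_+(t)c_++Z_-(t)c_-$, where
$$
Z_+(t)c_+=e^{-itL}\int_0^\infty e^{-it\xi^2+i\xi|z|}c_+(\xi)\,d\xi,\qquad Z_-(t)c_-=e^{-itL}\int_0^\infty e^{it\xi^2-\xi|z|}c_-(\xi)\,d\xi .
$$
Let $\tau=t-t'$. By van der Corput's lemma, $Z_\pm(t)Z_\pm(t')^*$ is $e^{-i\tau L}$ times an operator in $z$ whose kernel is $O(|\tau|^{-1/2})$. The Hardy--Littlewood--Sobolev inequality now gives the bound in $L^4(\R;L^\infty\fh)$.

The operators $Z_\pm(t)$ are uniformly bounded into $L^2(\R^3)$, because the Fourier and Laplace transforms are bounded on $L^2$. Using the kernel of $e^{-i\tau L}$ and interpolating, we get
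$$
\|Z_\pm(t)Z_\pm(t')^*\|_{L^{r'}(\R^3)\to L^r(\R^3)}\les\big(|\tau|^{1/2}|\sin\tau|\big)^{-4/p}\les\la\tau\ra^{-2/p}|\sin\tau|^{-6/p}.
$$
If $2<r<6$, then $6<p<\infty$. The Hardy--Littlewood--Sobolev inequality on each pair of unit intervals, followed by its discrete version, gives the bound in the second norm. The proof with $\pm z$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:str}]
For a family $g=(g_j^\pm)_{2j<\lambda}$ with $g_j^\pm\in P_j\fh$, let
$$
\cE(\lambda)g=\sum_{2j<\lambda}\sum_\pm(4\pi k_j)^{-1/2}e^{\pm ik_jz}g_j^\pm ,
$$
so that $\im R_0=\pi\cE\cE^*$. Put $\Omega=I-R_0wM^{-1}w^*$. Since $M-M^*=w^*(R_0-R_0^*)w$, identity \eqref{eq:sym} gives $\im\widetilde R=\Omega(\im R_0)\Omega^*$.

Let $f\in L^1\fh\cap L^2\fh$ with $\|f\|_2=1$, and let $\Sigma\subset(0,\infty)\setminus2\Z$ be compact. Define $g=\mathbf 1_\Sigma\cE^*\Omega^*f$ and $\varphi=M^{-1}w^*\cE g$. By \eqref{eq:Stone}, $\int\|g\|^2d\lambda\le1$ and
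\begin{equation}\label{eq:rep}
e^{-itH}\mathbf 1_\Sigma(H)P_{ac}f=\int e^{-it\lambda}\cE g\,d\lambda-\int e^{-it\lambda}R_0w\varphi\,d\lambda .
\end{equation}
The first integral is bounded in $\cX$ by Lemma~\ref{lem:source}. For real $k$ we have $\|\Gamma_q^\pm\eta\|\les\|T\eta\|+k\|\eta\|$. Together with \eqref{eq:Gamma}, this gives $\|\cE^*w\eta\|\les\|\eta\|_\lambda$. By duality and \eqref{eq:Minv},
\begin{equation}\label{eq:smooth}
\int\|\varphi(\lambda)\|_\lambda^2\,d\lambda\les1 .
\end{equation}
Let $h(\lambda,\zeta)=(w\varphi(\lambda))(\zeta)\in\fh$. For any weight $m\ge0$, Cauchy--Schwarz gives
\begin{equation}\label{eq:CS}
\int\la\zeta\ra\Big(\int m(\lambda)\|h(\lambda,\zeta)\|^2d\lambda\Big)^{1/2}d\zeta\les\Big(\int m(\lambda)\|\varphi(\lambda)\|^2d\lambda\Big)^{1/2}.
\end{equation}
We divide the last integral in \eqref{eq:rep} into three parts, according to the channel $j$ and the set $J_q$ containing $\lambda$.

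First take $j=q$, for all $q$ together. We write
$$
r_k(z-\zeta)=r_k(z)+\frac12\int_0^\zeta\sgn(z-y)e^{ik|z-y|}dy .
$$
By Lemma~\ref{lem:source}, Minkowski's inequality and \eqref{eq:CS}, the square of the $\cX$ norm of this part is $\les\int(|k|^{-1}\|T\varphi\|^2+|k|\|\varphi\|^2)d\lambda$. This is bounded by \eqref{eq:smooth}.

Next take $j\ne q$ and $q>q_0$. Here $|k_j|\ge1$ and $\|\varphi\|\le\|\varphi\|_\lambda$. We apply Lemma~\ref{lem:source} for each fixed $\zeta$, and then use \eqref{eq:CS} and \eqref{eq:smooth}.

Finally take $j\ne q$ and $q\le q_0$. For this part we consider only $\cX=L^4(\R;L^\infty\fh)$. Since $(R_0w\varphi)(z)=F^\sharp(\lambda,z)^*\varphi$, Lemma~\ref{lem:amp} (iii) shows that for $\pm z\ge0$ these channels add up to
$$
\sum_{j<q}\frac i{2k_j}e^{ik_j|z|}\Gamma_j^\pm\varphi+F^\sharp_{\rm near}(\lambda,z)^*\varphi .
$$
The sum over $j$ is controlled by Lemma~\ref{lem:source} and \eqref{eq:Gamma}. For the last term let
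$$
\Theta(t,\lambda)=\int_{J_q\cap(0,\lambda)}e^{-it\lambda'}\varphi(\lambda')\,d\lambda'.
$$
An integration by parts in $\lambda$ gives
$$
\sup_z\Big\|\int_{J_q}e^{-it\lambda}F^\sharp_{\rm near}(\lambda,z)^*\varphi\,d\lambda\Big\|\les\|\Theta(t,2q+1)\|+\int_{J_q}\|\Theta(t,\lambda)\|\,d\lambda .
$$
Apply the embedding $\dot H^{1/4}(\R;\cK)\subset L^4(\R;\cK)$ to $e^{2iqt}\Theta$. It yields $\|\Theta(\cdot,\lambda)\|_{L^4}^2\les\int_{J_q}|k|\|\varphi\|^2\les1$, uniformly in $\lambda$.

Letting $\Sigma$ increase and using density, we obtain \eqref{eq:str1} for $(p,r)=(4,\infty)$. The other cases follow by interpolation with the conservation of the $L^2$ norm. We have also proved \eqref{eq:str2} for the part of $f$ with energy above $2q_0+1$. The rest of $f$ equals $e^{-H}f'$ with $\|f'\|_2\les1$. By the diamagnetic inequality, $e^{-H}$ maps $L^r\fh$ to $L^r(\R^3)$. So for this part \eqref{eq:str2} follows from \eqref{eq:str1} and H\"older's inequality in time.
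\end{proof}

\section{Sharpness of the decay rate}\label{sec:sharp}

We now prove Theorem~\ref{thm:sharp}. Let $\theta$ be the polar angle of $x$. Choose a nonzero $W\in C_c^\infty((1,2))$ and $\chi\in C_c^\infty((-1,1))$, both nonnegative, with $\int\chi=1$. Then $\int\chi(z)e^{i\sqrt2z}dz$ has positive real part. We take
$$
V_0(x,z)=W(|x|)\,\chi(z-\eta(\theta)),\qquad \eta(\theta)=-\sqrt2\,\arg(2-e^{i\theta}),\qquad v_0=V_0^{1/2}.
$$
This is a ring whose height depends on the angle. It is chosen so that $\int V_0\,dz=W$ is radial, while
\begin{equation}\label{eq:Fourier}
e^{i\sqrt2\eta(\theta)}=\frac{2-e^{-i\theta}}{2-e^{i\theta}}=-\frac12e^{-i\theta}+\frac34\sum_{m\ge0}2^{-m}e^{im\theta}.
\end{equation}

We work just above the level $q=1$, with $V=\varkappa V_0$ and with no eigenfunctions removed. The Gaussian $u_*=e^{-|x|^2/4}$ belongs to $P_0\fh$. The standard orthonormal basis of $P_1\fh$ is
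$$
u_m=\big(2\pi2^m(m+1)!\big)^{-1/2}\Big(m+1-\frac{|x|^2}2\Big)|x|^me^{im\theta}e^{-|x|^2/4},\qquad m\ge-1 .
$$
We have $\|u_m\|_{L^1(\R^2)}\les\|\la x\ra^2u_m\|_2\les\la m\ra$. The functions $v_0u_m$ are orthogonal in $L^2(\R^3)$, and
\begin{equation}\label{eq:taum}
0<\tau_m:=\|v_0u_m\|_2^2=\int W|u_m|^2dx\le\frac{C^m}{m!}\qquad(m\ge1).
\end{equation}
Put $e_m=\tau_m^{-1/2}v_0u_m$ and $h=v_0e^{i\sqrt2z}u_*$. For $m\ge2$, the function $e^{-im\theta}u_m$ is positive on $1\le|x|\le2$, and its maximum and minimum there differ by a factor $O(2^m)$. By \eqref{eq:Fourier},
\begin{equation}\label{eq:lower}
|\la h,e_m\ra|\gtrsim2^{-m}\tau_m^{-1/2}\int Wu_*|u_m|\,dx\gtrsim4^{-m}.
\end{equation}

We have $A_0=I+\varkappa K$, with $K$ compact and independent of $\varkappa$. The orthogonal projection $Q$ onto $\ker T$ is also independent of $\varkappa>0$. Let $\mathcal D\subset\C\setminus\{0\}$ be the closed discrete set where $I+\varkappa QKQ$ is not invertible. On $\C\setminus\mathcal D$ define the holomorphic function
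$$
b(\varkappa)=h-(I+\varkappa K)(I+\varkappa QKQ)^{-1}Qh .
$$

\begin{prop}\label{prop:sharp}
Let $\varkappa\in(0,\infty)\setminus\mathcal D$. Suppose that for some $s\ge0$ and $0<\delta<\frac18$,
\begin{equation}\label{eq:hyp}
\|e^{-itH}(H+2)^{-s}P_{ac}\|_{L^1(\R^3)\to L^\infty(\R^3)}\les t^{-\frac38-\delta}
\end{equation}
for all large $t$. Then $|\la b(\varkappa),e_m\ra|\les\tau_m^\delta$.
\end{prop}

Fix such a $\varkappa$. The level $2$ is regular, so it is not an eigenvalue by Lemma~\ref{lem:eig}. Lemma~\ref{lem:threshold} and the argument in Proposition~\ref{prop:M} give \eqref{eq:Minv} for $\lambda=\xi^2=2+k^2$, with $\xi>0$ and $k>0$ small. Define
$$
\varphi(k)=M(\lambda)^{-1}\big[ve^{i\xi z}u_*\big],\qquad c(k)=\frac i{2k}T\varphi(k),\qquad \Psi_\xi=e^{i\xi z}u_*-R_0(\lambda)v\varphi(k).
$$
Thus $\Psi_\xi$ is a distorted plane wave, and $c(k)$ measures its amplitude in the slow channel. By \eqref{eq:Minv} and the bound $|r_k(\zeta)-i/2k|\le|\zeta|/2$,
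\begin{equation}\label{eq:c}
\|\varphi\|\les1,\qquad\|c\|+k^2\|\partial_\lambda c\|\les k^{-1/2},\qquad \sup_{0\le z\le1}\|P_1\Psi_\xi(z)+c(k)\|\les1 .
\end{equation}

\begin{lemma}\label{lem:packet}
If \eqref{eq:hyp} holds, then $\|c(k)\|\les k^{-1/2+\delta}$ for small $k>0$.
\end{lemma}

\begin{proof}
Fix a small $k$, and put $\xi_0=\sqrt{2+k^2}$, $\ell=k^{-2-2\delta}$ and $t=\ell^2$. Let $\gamma(\xi)=\ell\gamma_0(\ell(\xi-\xi_0))$, where $\gamma_0\in C_c^\infty((-1,1))$ is fixed and has integral one. On the support of $\gamma$ we have $\xi^2-2\approx k^2$. Consider
$$
f=u_*\int\gamma(\xi)e^{i\xi z}d\xi,\qquad f_\tau=e^{i\tau H_0}(H_0+2)^sf=u_*\int\gamma(\xi)(\xi^2+2)^se^{i\tau\xi^2+i\xi z}d\xi .
$$
Integration by parts in the variable $\ell(\xi-\xi_0)$ gives
$$
|f_t|\les u_*\big\la(z+2t\xi_0)/\ell\big\ra^{-2},\qquad \|Vf_\tau\|_2\les(\ell/\tau)^2\quad(\tau\ge t).
$$
In particular $\|f_t\|_1\les\ell$. By Cook's argument, the wave operator $W_-=\lim_{\tau\to\infty}e^{-i\tau H}e^{i\tau H_0}$ exists on such data, and
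$$
\|W_-f_t-f_t\|_2\le\int_t^\infty\|Vf_\tau\|_2\,d\tau\les1 .
$$
The wave operator intertwines $H_0$ and $H$, and maps into the range of $P_{ac}$. Hence
\begin{equation}\label{eq:approx}
\big\|e^{-itH}(H+2)^{-s}P_{ac}f_t-W_-f\big\|_2\les1 .
\end{equation}
Writing $W_-f$ as an Abel limit and using \eqref{eq:sym}, we have locally in $z$
$$
W_-f=f-\lim_{\epsilon\downarrow0}\int\gamma(\xi)(H-\xi^2-i\epsilon)^{-1}\big[Ve^{i\xi z}u_*\big]d\xi=\int\gamma(\xi)\Psi_\xi\,d\xi .
$$
By \eqref{eq:c}, $P_1W_-f(z)=-c(k)+O(1+k^{-5/2}\ell^{-1})$ in $\fh$ for $0\le z\le1$. We pair the difference in \eqref{eq:approx} with $u_m(x)\mathbf 1_{[0,1]}(z)$ and use \eqref{eq:hyp}. This gives
$$
|\la c(k),u_m\ra|\les\la m\ra\ell^{\frac14-2\delta}+k^{-\frac52}\ell^{-1}+1\les\la m\ra k^{-\frac12+2\delta}.
$$
We use this for $m\le|\log k|$. For larger $m$ we use
$$
|\la c(k),u_m\ra|=(2k)^{-1}|\la\varphi,vu_m\ra|\les k^{-1}\tau_m^{1/2}.
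$$
By \eqref{eq:taum}, $\sum_{m>|\log k|}k^{-2}\tau_m\les1$. Summing the squares proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
The equation for $\varphi$ reads
\begin{equation}\label{eq:phi}
A(k)\varphi(k)+T^*c(k)=ve^{i\xi z}u_* .
\end{equation}
Differentiating in $k$ gives $M\partial_k\varphi=k^{-1}T^*c+O(1)$. By \eqref{eq:Minv}, \eqref{eq:norms} and Lemma~\ref{lem:packet},
$$
\|\partial_k\varphi\|\les k^{-1/2}\|c\|+1\les k^{\delta-1}.
$$
Hence $\varphi(k)=\varphi_0+O(k^\delta)$ for some $\varphi_0$, and $T\varphi_0=0$ by \eqref{eq:c}. Apply $Q$ to \eqref{eq:phi} and let $k\to0$. We find $\varphi_0=\sqrt\varkappa\,(I+\varkappa QKQ)^{-1}Qh$, so \eqref{eq:phi} becomes
$$
\sqrt\varkappa\,b(\varkappa)=T^*c(k)+O(k^\delta).
$$
Since $\la T^*c,e_m\ra=(\varkappa\tau_m)^{1/2}\la c,u_m\ra$, it follows that
$$
|\la b(\varkappa),e_m\ra|\les\tau_m^{1/2}k^{-1/2+\delta}+k^\delta
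$$
for all small $k$. For large $m$ we take $k=\tau_m$.
\end{proof}

It remains to compare with $\varkappa=0$, where $b$ is explicit. Complex analysis in a parameter is used for a similar purpose in Christiansen's work on resonances \cite{Chr}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The functions $b_m(\varkappa)=\la b(\varkappa),e_m\ra$ are holomorphic on the connected set $\C\setminus\mathcal D$. They are locally bounded, uniformly in $m$. Since $Qe_m=0$, \eqref{eq:lower} gives $|b_m(0)|\gtrsim4^{-m}$. By Proposition~\ref{prop:sharp} and \eqref{eq:taum}, it suffices to show that the Borel set
$$
\mathcal Z=\big\{\varkappa\in(0,\infty)\setminus\mathcal D:\ m^{-1}\log|b_m(\varkappa)|\to-\infty\big\}
$$
has measure zero.

Suppose it does not. By Egorov's theorem, the convergence is uniform on a compact set $E\subset\mathcal Z$ of positive measure. We may assume that $E$ lies in the diameter of a closed half-disc contained in $\C\setminus\mathcal D$. The harmonic measure $\nu$ of $E$ is positive inside this half-disc. The two-constants theorem \cite[Section 4.3]{Ran} states that, there,
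$$
\log|b_m|\le\nu\,\sup_E\log|b_m|+(1-\nu)\log C,
$$
where $C$ bounds all $|b_m|$ on the half-disc. So $m^{-1}\log|b_m|\to-\infty$ uniformly on a small disc. We apply Hadamard's three circles theorem along a finite chain of discs in $\C\setminus\mathcal D$ ending at the origin. This gives $m^{-1}\log|b_m(0)|\to-\infty$, a contradiction.
\end{proof}

\section{Characterization of embedded and threshold eigenfunctions}\label{sec:eig}

This section uses only the definitions of Section~\ref{sec:exp} and Lemma~\ref{lem:exp}. At a Landau level we define $R_0(2q)$ by \eqref{eq:R0} with the convention \eqref{eq:r0}.

\begin{lemma}\label{lem:ode}
Let $E\ge0$ and $h\in L^{2,s}$ with $s>\frac52$. The equation $(H_0-E)\psi=h$ has a solution in $L^2(\R^3)$ if and only if
\begin{enumerate}
\item[(a)] $P_j\widehat h(\pm k_j)=0$ whenever $2j<E$, and
\item[(b)] $P_q\int h\,dz=P_q\int zh\,dz=0$ in the case $E=2q$.
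\end{enumerate}
The solution is then unique, it equals $R_0(E)h$, and $\|\psi\|_{L^{2,s-2}}\le C_E\|h\|_{L^{2,s}}$.
\end{lemma}

\begin{proof}
The equation is equivalent to $(\xi^2-k_j^2)P_j\widehat\psi=P_j\widehat h$ for all $j$. This gives uniqueness. Since $\widehat h$ is $C^2$, it also shows that (a) and (b) are necessary. Assume now that they hold. For each of the finitely many $j$ with $2j\le E$, they imply
$$
(r_{k_j}*P_jh)(z)=-\int_z^\infty\frac{\sin k_j(\zeta-z)}{k_j}P_jh(\zeta)\,d\zeta,
$$
where the fraction means $\zeta-z$ if $k_j=0$. There is an analogous formula with an integral from $-\infty$. We bound the fraction by $|\zeta-z|$ and apply Hardy's inequality on each half-line. This gives the estimate in $L^{2,s-2}$. The remaining channels together have a kernel of norm $O(e^{-c|z-z'|})$, which preserves $L^{2,s}$.
\end{proof}

\begin{lemma}\label{lem:eigdecay}
Every eigenspace of $H$ is finite dimensional and is contained in $L^{2,\sigma}$.
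\end{lemma}

\begin{proof}
If $H\psi=E\psi$, then $E\ge0$. Lemma~\ref{lem:ode} with $h=-V\psi$ gives
$$
\|\psi\|_{L^{2,\sigma}}\le C_E\|\la z\ra^{\sigma+2}V\psi\|_2 .
$$
Since $\sigma+2<\beta$, the function $\la z\ra^{\sigma+2}V$ is bounded and tends to zero at infinity. The unit ball of the eigenspace is bounded in $H^1_{\rm loc}(\R^3)$. By Rellich's theorem, multiplication by this function is compact on the eigenspace. It is also bounded below there, so the dimension is finite.
\end{proof}

\begin{lemma}\label{lem:eig}
A number $\lambda>0$ that is not a Landau level is an eigenvalue of $\widetilde H$ if and only if $\ker M(\lambda)\ne\{0\}$. The level $2q$ is an eigenvalue of $\widetilde H$ if and only if there is $\varphi\ne0$ with
$$
A_0\varphi=0,\qquad T\varphi=T_1\varphi=0 .
$$
\end{lemma}

\begin{proof}
Suppose that $\widetilde H\psi=E\psi$ with $E\ge0$ and $\psi\ne0$. Let $\varphi=Uw^*\psi$, so that $(H_0-E)\psi=-w\varphi$. By Lemma~\ref{lem:ode}, $\psi=-R_0(E)w\varphi$. Hence $\varphi\ne0$ and
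$$
(U+w^*R_0(E)w)\varphi=0 .
$$
The operator here is $M(E)$ away from the Landau levels, and it is $A_0$ when $E=2q$. In the latter case, condition (b) says that $T\varphi=T_1\varphi=0$.

Conversely, let $\varphi$ satisfy the stated conditions. Taking imaginary parts and using Lemma~\ref{lem:exp}, we see that $w\varphi$ satisfies (a). Condition (b) holds by assumption. Thus $\psi=-R_0(E)w\varphi$ belongs to $L^2(\R^3)$ and $w^*\psi=U\varphi$. It follows that $\psi\neq0$ and $(H_0-E)\psi=-wUw^*\psi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACS} P. Antonelli, R. Carles and J. Drumond Silva, \emph{Scattering for nonlinear Schr\"odinger equation under partial harmonic confinement}, Comm. Math. Phys. 334 (2015), 367--396.

\bibitem{AHS} J. Avron, I. Herbst and B. Simon, \emph{Schr\"odinger operators with magnetic fields. I. General interactions}, Duke Math. J. 45 (1978), 847--883.

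\bibitem{BK} M. Beceanu and H.-K. Kwon, \emph{Decay estimates for Schr\"odinger's equation with magnetic potentials in three dimensions}, arXiv:2411.11787.

\bibitem{BBR1} J.-F. Bony, V. Bruneau and G. Raikov, \emph{Resonances and spectral shift function near the Landau levels}, Ann. Inst. Fourier 57 (2007), 629--671.

\bibitem{BBR2} J.-F. Bony, V. Bruneau and G. Raikov, \emph{Counting function of characteristic values and magnetic resonances}, Comm. Partial Differential Equations 39 (2014), 274--305.

\bibitem{BBR3} J.-F. Bony, V. Bruneau and G. Raikov, \emph{Resonances and spectral shift function singularities for magnetic quantum Hamiltonians}, RIMS K\^oky\^uroku Bessatsu B45 (2014), 77--100.

\bibitem{Chr} T. Christiansen, \emph{Several complex variables and the distribution of resonances in potential scattering}, Comm. Math. Phys. 259 (2005), 711--728.

\bibitem{CD} T. J. Christiansen and K. Datchev, \emph{Wave asymptotics for waveguides and manifolds with infinite cylindrical ends}, arXiv:1705.08972.

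\bibitem{DR} P. D'Ancona and R. Racke, \emph{Evolution equations on non-flat waveguides}, Arch. Ration. Mech. Anal. 206 (2012), 81--110.

\bibitem{EGS} M. B. Erdo\u{g}an, M. Goldberg and W. Schlag, \emph{Strichartz and smoothing estimates for Schr\"odinger operators with almost critical magnetic potentials in three and higher dimensions}, Forum Math. 21 (2009), 687--722.

\bibitem{EGT} M. B. Erdo\u{g}an, W. R. Green and E. Toprak, \emph{Dispersive estimates for Dirac operators in dimension three with obstructions at threshold energies}, Amer. J. Math. 141 (2019), 1217--1258.

\bibitem{ES} M. B. Erdo\u{g}an and W. Schlag, \emph{Dispersive estimates for Schr\"odinger operators in the presence of a resonance and/or an eigenvalue at zero energy in dimension three: I}, Dyn. Partial Differ. Equ. 1 (2004), 359--379.

\bibitem{FR} C. Fern\'andez and G. Raikov, \emph{On the singularities of the magnetic spectral shift function at the Landau levels}, Ann. Henri Poincar\'e 5 (2004), 381--403.

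\bibitem{GS} M. Goldberg and W. Schlag, \emph{Dispersive estimates for Schr\"odinger operators in dimensions one and three}, Comm. Math. Phys. 251 (2004), 157--178.

\bibitem{HP} Z. Hani and B. Pausader, \emph{On scattering for the quintic defocusing nonlinear Schr\"odinger equation on $\R\times\mathbb T^2$}, Comm. Pure Appl. Math. 67 (2014), 1466--1542.

\bibitem{JN} A. Jensen and G. Nenciu, \emph{A unified approach to resolvent expansions at thresholds}, Rev. Math. Phys. 13 (2001), 717--754.

\bibitem{JSS} J.-L. Journ\'e, A. Soffer and C. D. Sogge, \emph{Decay estimates for Schr\"odinger operators}, Comm. Pure Appl. Math. 44 (1991), 573--604.

\bibitem{KR} H. Koch and F. Ricci, \emph{Spectral projections for the twisted Laplacian}, Studia Math. 180 (2007), 103--110.

\bibitem{Mel} M. Melgaard, \emph{New approach to quantum scattering near the lowest Landau threshold for a Schr\"odinger operator with a constant magnetic field}, Few-Body Systems 32 (2002), 1--22.

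\bibitem{ON} R. O'Neil, \emph{Convolution operators and $L(p,q)$ spaces}, Duke Math. J. 30 (1963), 129--142.

\bibitem{Ran} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem{RT} S. Richard and R. Tiedra de Aldecoa, \emph{Resolvent expansions and continuity of the scattering matrix at embedded thresholds: the case of quantum waveguides}, arXiv:1402.0373.

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.

\bibitem{TV} N. Tzvetkov and N. Visciglia, \emph{Small data scattering for the nonlinear Schr\"odinger equation on product spaces}, Comm. Partial Differential Equations 37 (2012), 125--135.

\bibitem{Wed} R. Weder, \emph{$L^p$--$L^{p'}$ estimates for the Schr\"odinger equation on the line and inverse scattering for the nonlinear Schr\"odinger equation with a potential}, J. Funct. Anal. 170 (2000), 37--68.

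\bibitem{Wig} E. P. Wigner, \emph{On the behavior of cross sections near thresholds}, Phys. Rev. 73 (1948), 1002--1009.

\end{thebibliography}

\end{document}
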